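# Tilting resolutions and the characters of the tilting modules for the symplectic group $\mathrm{Sp}_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $G=\mathrm{Sp}_4$ in characteristic $p\ge5$. Donkin's tensor product formula reduces the characters of the indecomposable tilting modules to those in two infinite strips along the walls of the dominant chamber. We prove a character formula for all weights in both strips. It consists of Kazhdan-Lusztig characters and finitely many corrections. The corrections are read off from minimal tilting resolutions of the cohomology of three explicit families of vector bundles, whose weights are about $p$ times smaller. Along the wall of the first fundamental weight we evaluate them by Kazhdan-Lusztig polynomials for weights up to $p(p-1)^2$.

## Introduction

Li and Tange [LT] found the tilting characters of a symplectic group when all hook lengths of the highest weight are less than $p$. Tange [T] showed that in this range Kazhdan-Lusztig polynomials count the terms of tilting resolutions of induced modules. Here we ask what happens when the weight is unbounded. The characters are then given by $p$-Kazhdan-Lusztig polynomials [AMRW], but these have to be computed from ranks of intersection forms. The group $\mathrm{SL}_2$ seems to be the only simple group for which the literature contains a direct formula for all weights. For $\mathrm{SL}_3$ there are results for small weights, see [Par], and a conjecture of Lusztig and Williamson [LW] for weights up to $p^3$.

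Theorem 1 gives a formula for all weights of $\mathrm{Sp}_4$. It shows that tilting resolutions at one scale determine the tilting characters at the next scale. Theorem 2 evaluates the required resolutions by ordinary Kazhdan-Lusztig polynomials in one of the two strips, for weights up to nearly $p^3$. For larger weights, and for most of the other strip, the formula is left in terms of resolutions: we do not have a purely combinatorial rule there.

Section 1 fixes notation and Section 2 states the formula. In Section 3 we use the functor of Achar and Riche [AR] to identify the tilting modules of one singular block, modulo those which are projective over the Frobenius kernel. This is a parabolic counterpart of the description of Achar and Hardesty [AH], whose orbit-by-orbit vanishing argument we borrow. In Section 4 we recover the characters by truncating a Tate resolution, and we pass to the remaining blocks. Section 5 contains the evaluation. It combines the linearity of Rouquier complexes, as in [EW] and [Gob], with parity arguments in the style of [CPS].

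## 1. Preliminaries

### 1.1. The group

Let $k$ be algebraically closed of characteristic $p\ge5$ and let $G=\mathrm{Sp}(V)$ with $\dim V=4$. Standard facts, including the characters of the restricted simple modules in type $B_2$, are taken from [Jan, Part II]. The weight lattice is $\mathbb Z^2$, the positive roots are $\varepsilon_1\pm\varepsilon_2,2\varepsilon_1,2\varepsilon_2$, and $\rho=(2,1)$. We write $B$ for the negative Borel subgroup, $W$ for the Weyl group, $G_1$ for the Frobenius kernel and $M^{(1)}$ for a Frobenius twist. Put $\|x\|=|x_1|+|x_2|$.

Call $x$ *positive* if $x_1>x_2>0$. Then $L_x,\nabla_x,\Delta_x,T_x$ denote the simple, induced, Weyl and indecomposable tilting modules of highest weight $x-\rho$. The notation $L(\mu)$, $T(\mu)$ is unshifted. For any $x\in\mathbb Z^2$ put $H_x=R\,\mathrm{ind}_B^G(x-\rho)$. Its Euler character is $\chi_x=\langle x\rangle/\delta$, where
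$$\langle z\rangle=\sum_{w\in W}\mathrm{sgn}(w)e^{wz}\quad(z\in\mathbb Q^2),\qquad\delta=\langle\rho\rangle .$$
The strong linkage principle applies to the cohomology of $H_x$. For a simple root $\alpha$ we have
$$H_{s_\alpha x}\cong H_x[-1]\quad\text{if }(x,\alpha^\vee)\in\{0,1,\dots,p\}\cup\{2p,3p,\dots,p^2\},\tag{1}$$
and both sides vanish if $(x,\alpha^\vee)=0$.

### 1.2. Minimal tilting complexes

Each $Y\in D^b(G)$ is isomorphic to a unique bounded complex $C(Y)$ of tilting modules with radical differentials, see [Gr]. The $i$ with $C^i(Y)\neq0$ are the *tilting degrees* of $Y$. For an indecomposable tilting module $T$, the multiplicity spaces $\phi^i_T(Y)$ of $T$ in $C^i(Y)$ form a cohomological functor. Tilting modules are self-dual, so $C^i(Y^*)\cong C^{-i}(Y)$.

If $i$ is the lowest tilting degree, then $\mathrm{Hom}(Y,C^i(Y)[-i])\ne0$, and dually for the highest. So by [Jan, II.6.20] the tilting degrees of $L_x$ and $\nabla_x$ have absolute value at most
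$$d(x)=\sum_{\alpha>0}\big(\lceil(x,\alpha^\vee)/p\rceil-1\big)<(3x_1+x_2)/p.\tag{2}$$
We put
$$\sigma(Y)=\sum_{i\ge0}(-1)^i\,\mathrm{ch}\,C^i(Y),\qquad \omega(Y)=\sigma(Y)-\mathrm{ch}\,Y=\sum_{i<0}(-1)^{i+1}\,\mathrm{ch}\,C^i(Y).$$
If $Y$ has no cohomology below degree $-1$, then $\omega(Y)$ is the character of the syzygy $\mathrm{coker}(C^{-2}\to C^{-1})$.

Let $\mathcal Q$ be the category of $G_1$-projective tilting modules. Its indecomposables are the $T_x$ with $x_2\ge p$ and $x_1-x_2\ge p$. By Donkin's formula ([Don], and [BNPS] for $p=5$) these are the modules $Q\otimes T(\mu)^{(1)}$, where $Q$ is the tilting module which restricts to the $G_1$-injective hull of a restricted simple module. Let $\mathcal P\subset D^b(G)$ be the thick subcategory generated by $\mathcal Q$. It is stable under duality and under tensoring with tilting modules.

### 1.3. Edges

The lines $z_i\in\mathbb Z$ and $z_1\pm z_2\in\mathbb Z$ cut the plane into alcoves, four in each unit square. We say that a weight $x$ lies in a facet if $x/p$ does. The one-dimensional facets are called *edges* and are named by their midpoints. They are *sides* or *half-diagonals* of unit squares. "Above" refers to the direction of the positive roots.

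For a weight $x$ on a positive edge $F$ put
$$t(F)=\sum_y(T_x:\nabla_y)\,\langle F_y\rangle,$$
where $F_y$ is the edge containing $y$. By the translation principle $t(F)$ is independent of $x$, and it determines $\mathrm{ch}\,T_x$. In the same way, replacing $\chi_y$ by $\langle F_y\rangle$ defines $t(Y)$ for any complex $Y$ in such blocks. Then $t(Y\otimes M^{(1)})=t(Y)\,\mathrm{ch}\,M$.

Translation out of the wall takes $T_x$ to the indecomposable tilting module of the alcove above $F$ [Jan, E.11]. Every positive alcove except the fundamental one lies above a positive edge. Weights at vertices are covered by Donkin's formula. So it suffices to find the $t(F)$.

Let $s_{ij}$ be the sum of the $e^z$ over the $W$-orbit of $(i/4,j/4)$. By reciprocity, the modules $Q$ of 1.2 which lie on edges have $t(Q)/\delta$ equal to
$$s_{20},\quad s_{42}+s_{20},\quad s_{11},\quad s_{31},\quad s_{33}+s_{11},\quad s_{53}+s_{33}+s_{11}.\tag{3}$$
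For $F=(\frac34,\frac14)$ and $F=(\frac54,\frac14)$ we have $t(F)=\langle F\rangle$. The other positive edges to which Donkin's formula does not apply are
$$F_r=\big(1+\tfrac r2,\ \tfrac12+\tfrac r2\big)\quad(r\in\tfrac12\mathbb Z_{\ge0}),\qquad E_c=\big(c+1,\tfrac12\big)\quad(c\in\mathbb Z_{\ge1}),$$
and the members of the pairs
$$E_c^\pm=\big\{(c+1\pm\tfrac14,\tfrac14),\ (c+1\pm\tfrac14,\tfrac34)\big\}.$$
We write $t(E^\pm_c)$ for the sum over the pair. Its two members are not conjugate under the affine Weyl group, so the sum determines both summands.

Let $t^0(F)$ be the *Kazhdan-Lusztig character*. It is obtained by replacing $(T_x:\nabla_y)$ by the value at $1$ of Soergel's antispherical polynomial $n_{A',A}$ [Soe], where $A$ and $A'$ are the alcoves above $F$ and $F_y$. It does not depend on $p$. For fixed $F$ we have $t(F)=t^0(F)$ for all large $p$, by [AMRW] and [JW, Prop. 4.2].

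## 2. The character formula

Let $\mathbb P=G/P$ be the space of lines $l\subset V$. We identify $P$-modules with homogeneous bundles on $\mathbb P$. The Levi subgroup of $P$ is $\mathbb G_m\times\mathrm{SL}(\mathcal N)$, where $\mathcal N=l^\perp/l$. Let $\mathcal N_c$ be the indecomposable tilting module for $\mathrm{SL}(\mathcal N)$ of highest weight $c-1$, and let $m_{cb}=(\mathcal N_c:S^{b-1}\mathcal N)$ be its well-known good filtration multiplicities.

Let $\mathbb I\subset\mathbb P\times\mathbb P$ be the variety of orthogonal pairs $(l,l')$. It carries the line bundles $\mathcal O(a,b)$ and the rank two bundle $\mathcal M=l'^\perp/l$. Put
$$X_{a,b}=R\Gamma(\mathbb I,\mathcal O(a,b))[-a-b],\qquad X'_{a,b}=R\Gamma(\mathbb I,\mathcal M(a,b))[-a-b],$$
$$Y_{n,c}=R\Gamma(\mathbb P,\mathcal N_c(n-2)).$$
In the first two families we set $n=a+b+3$. Let $\sum'$ denote a sum over $n\ge0$ in which the terms with $n>0$ are counted twice. Define
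$$\xi_r={\sum_{a-b=r}}'\ \omega(X_{a,b}),\qquad\zeta_r={\sum_{a-b=r}}'\ \omega(X'_{a,b}),\qquad\eta_c={\sum_n}'\ \omega(Y_{n,c}[2-n]).$$
Define $\eta'_c$ like $\eta_c$, but with $\mathcal N_c\otimes\mathcal N$ in place of $\mathcal N_c$. It is a known sum of $\eta_b$ with $b\le c+1$. Note that $\xi_{-r}=\xi_r$.

**Theorem 1.** *For all integers $r\ge0$ and $c\ge1$ we have*
$$\begin{aligned}
t(F_r)&=t^0(F_r)+\delta\big[s_{20}(\xi_{r-1}+\xi_{r+2})+(s_{42}+s_{20})(\xi_r+\xi_{r+1})\big],\\
t(F_{r+\frac12})&=t^0(F_{r+\frac12})+\delta\big[s_{31}(\xi_r+\xi_{r+2})+(s_{53}+2s_{33}+2s_{11})\xi_{r+1}+s_{11}\zeta_r\big],\\
t(E_c^-)&=\sum_bm_{cb}\,t^0(E_b^-)+\delta(s_{33}+s_{31}+s_{11})\eta_c,\\
t(E_c)&=\sum_bm_{cb}\,t^0(E_b)+\delta(s_{42}+2s_{20})\eta_c,\\
t(E_c^+)&=\sum_bm_{cb}\,t^0(E_b^+)+\delta\big[(s_{53}+s_{33}+s_{31}+s_{11})\eta_c+s_{11}\eta'_c\big].
\end{aligned}$$

We first show that the sums are finite, and that they vanish for small indices.

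**Lemma 1.** (i) *For fixed $a-b$ and large $n$, the tilting degrees of $X_{a,b}$ and $X'_{a,b}$ are $\ge0$. The same holds for $Y_{n,c}[2-n]$ when $n\ge c$.*

(ii) *We have $\eta_c=0$ for $c\le p$, $\xi_r=0$ for $|r|\le p+1$, and $\zeta_r=0$ for $0\le r<p$.*

*Proof.* (i) For $X_{a,b}$ we may assume $b\ge a$. Pushing forward to the first factor gives $S^b(V/l)(a)$. So for $n\ge0$ the complex $X_{a,b}$ is an iterated extension of the $H_{n-j,j}[3-n]$ with $1\le j\le b+1$. These weights have norm $n+O(1)$, so by (2) the tilting degrees are at least $2n/5-O(1)$.

The monad $\mathcal O(-1,0)\to V\to\mathcal O(0,1)$ for $\mathcal M$ shows that $X'_{a,b}$ is an iterated extension of
$$X_{a-1,b},\qquad V\otimes X_{a,b},\qquad X_{a,b+1}.\tag{4}$$
For $n\ge c$, the complex $Y_{n,c}$ is a module filtered by $\nabla_{n,b}$ with $b<n$, and (2) gives $d(n,b)\le n-2$.

(ii) For $0\le n<c\le p$ we have $Y_{n,c}=H_{c,n}[-1]$ by (1). This is zero for $n=0$, and a simple tilting module in degree $1$ for $n=1$. For $n\ge2$ use $d(c,n)\le1$.

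If $0\le b-a\le p+1$, then the weights in (i) satisfy $2j-n\le p$. For $j\ge n$, (1) gives $H_{n-j,j}=H_{j,j-n}[-2]$. This is zero or a tilting module in degree $2$, and it is zero if $n=0$. For $j<n$, a nonzero $H_{n-j,j}$ is a module $\nabla_x$ in degree $0$ or $1$ with $\|x\|=n$, and then $d(x)\le n-3$. So $X_{a,b}$ has tilting degrees $\ge0$, and it vanishes for $n=0$.

By (4) it remains to treat $X'_{a,b}$ for $n=0$. Up to shift it is the cohomology of a line bundle on the flag variety of $\mathrm{SL}_4$ with $\rho$-shifted weight $(u,1,-1,u)$, where $u=(r+1)/2<p$. The analogue of (1) moves the last entry next to the first, so the cohomology vanishes. ∎

## 3. Tilting modules modulo $G_1$-projectives

### 3.1. The functor of Achar and Riche

Let $\mathcal B$ consist of the modules whose composition factors $L_x$ have $x\in W(1,0)+p\mathbb Z^2$. Each side carries two such weights, one next to each end point. The restricted simple modules in $\mathcal B$ are
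$$L^{-2}=L_{2p-1,p},\quad L^{-1}=L_{p,p-1},\quad L^0=L_{p,1},\quad L^1=L_{p+1,p},$$
and all four are Weyl modules. Let $Q^j\in\mathcal Q$ be the $G_1$-injective hull of $L^j$. By (3), its character is the Steinberg character times the sum of the $e^u$ over, respectively,
$$W(1,0),\quad W(p,1)\cup W(p-1,0),\quad W(p,p-1)\cup W(1,0),\quad W(p-1,0).\tag{5}$$

Put $\mathrm{St}_P=\mathcal N_p(-2)$, and let $\mathcal D_P\subset D^b(P)$ be generated by the modules $\mathrm{St}_P\otimes M^{(1)}$. Put $I_r(N)=R\,\mathrm{ind}_P^G(N(r))$. Let $\mathcal D$ be the bounded derived category of $G$-equivariant graded coherent sheaves on $T^*\mathbb P$. Here the tangent bundle $\mathcal T$, viewed as linear functions, has degree $1$. Write $\mathcal F\langle1\rangle_d=\mathcal F_{d+1}$ and $\mathcal F\{j\}=\mathcal F(j)[-j]$.

Up to a twist and a shift, [AR, Thms 1.1, 1.2, 6.1 and Sect. 4] say the following. The functor $I_1:\mathcal D_P\to D^b(\mathcal B)$ is an equivalence. There is a triangulated functor $\varphi:\mathcal D\to\mathcal D_P$, whose image generates, with natural isomorphisms
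$$\varphi(\mathcal O)=\mathrm{St}_P[1],\quad\varphi(\mathcal F\langle1\rangle)=\varphi(\mathcal F)[2],\quad\varphi(\mathcal F\otimes M)=\varphi(\mathcal F)\otimes M^{(1)}$$
for $P$-modules $M$, such that
$$\mathrm{Hom}(\varphi\mathcal F,\varphi\mathcal G)=\bigoplus_d\mathrm{Hom}(\mathcal F,\mathcal G\langle d\rangle[-2d]).$$

The functor $\varphi$ is built from Koszul duality and changes of scalars, so the compatibility with $M$ also holds for bounded complexes. Put $\Phi=I_1\varphi$. Testing against complexes of $G$-modules gives
$$R\mathrm{Hom}_{G_1}(\Phi\mathcal F,\Phi\mathcal G)=\bigoplus_dR\mathrm{Hom}_{T^*\mathbb P}(\mathcal F,\mathcal G)_d[-2d].\tag{6}$$
Here and below we remove the Frobenius twist on the left. By (1) and Serre duality,
$$\Phi(\mathcal O\{j\})=H_{jp+1,p}[1-j]=L^j\qquad(-2\le j\le1).$$

### 3.2. The quotient category

**Lemma 2.** *The functor $\Phi$ sends complexes supported on the zero section into $\mathcal P$.*

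*Proof.* Put $\mathcal E_j=\Omega^{j+2}_{\mathbb P}(j)[2]$ for $-2\le j\le1$. By Beilinson's resolution, the objects $\mathcal E_j\otimes M$, with $M$ a $G$-module, generate these complexes up to grading shift. So it suffices to show that $\Phi\mathcal E_j\cong Q^j$.

By (6), $R\mathrm{Hom}_{G_1}(L^i,\Phi\mathcal E_j)$ is $k$ for $i=j$ and zero otherwise. Hence $\Phi\mathcal E_j$ is a module which restricts to the $G_1T$-injective hull of $L^j$. We must lift $1$ to a $G$-invariant element under the surjection
$$\mathrm{Hom}_{G_1}(\Phi\mathcal E_j,Q^j)\to\mathrm{Hom}_{G_1}(L^j,Q^j)=k.$$
Write $L^j=L_x$. A composition factor $L(\mu)$ of the left side satisfies $x+p\mu\le2p\rho-x$, so $\|\mu\|\le3$. A nonzero dominant weight linked to $0$ has norm at least $2p-6\ge4$. Thus $H^1(G,L(\mu))=0$, and the lift exists. ∎

Put $\underline{\mathcal B}=D^b(\mathcal B)/(\mathcal P\cap D^b(\mathcal B))$ and write $\underline{\mathrm{Hom}}$ for its morphisms. For tilting modules $T,T'$, the group $\underline{\mathrm{Hom}}(T,T'[i])$ vanishes for $i>0$. For $i=0$ it is $\mathrm{Hom}(T,T')$ modulo the maps which factor through $\mathcal Q$ [Bon, Prop. 8.1.1]. So the indecomposable tilting modules outside $\mathcal Q$ remain indecomposable and pairwise non-isomorphic.

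Send a nonzero covector $\psi:V/l\to l$ to $(l,(\ker\psi)^\perp)$. This identifies the first projection $\pi:\mathbb I\to\mathbb P$ with the projectivised cotangent bundle, and $\langle1\rangle$ with tensoring by $\mathcal O(1,1)$. By Lemma 2, $\Phi$ induces a functor $D^b\mathrm{Coh}^G(\mathbb I)\to\underline{\mathcal B}$, again denoted by $\Phi$. For $\mathcal F$ on $\mathbb I$ and $i\in\mathbb Z$ put
$$\Gamma_i\mathcal F=\bigoplus_{d\ge i}R\pi_*\mathcal F(d,d)\in\mathcal D,\qquad U_i=\Phi(\Gamma_i\mathcal F).$$
The natural maps $U_{i+1}\to U_i$ have cones in $\mathcal P$, and each $U_i$ represents $\Phi\mathcal F$.

**Lemma 3.** *Fix $\mathcal F$ and $j_0\in\mathbb Z$. For large $i$ we have*
$$\mathrm{Hom}(U_i,Q[j])=0=\mathrm{Hom}(Q,U_{-i}[j])\quad\text{for all }Q\in\mathcal Q\text{ and }j\ge j_0.$$

*Proof.* Let $i$ have either sign. The derived restriction of $\Gamma_i\mathcal F$ to the zero section is a Koszul complex, which is exact in internal degrees $\ge i+3$. So $\Gamma_i\mathcal F$ is an iterated extension of objects $\mathcal O\otimes M\langle-i'\rangle[s]$, where $i'-i$ and $s$ are bounded and the weights of $M$ have norm at most $2|i|+O(1)$.

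Hence $U_i$ has cohomology in degrees $2i+O(1)$, with composition factors $L^h\otimes L(\mu)^{(1)}$ where $\|\mu\|\le2|i|+O(1)$. The Ext groups between such a factor and $Q^{h'}\otimes T^{(1)}$, in either order, are zero or equal to those between $L(\mu)$ and $T$. By (2) they vanish above degree $6|i|/5+O(1)$, uniformly in the tilting module $T$. Since $6/5<2$, the lemma follows. ∎

In particular, a map from $U_i$ to a fixed object of $\mathcal P$ vanishes for large $i$. So $\underline{\mathrm{Hom}}(\Phi\mathcal F,-)=\varinjlim\mathrm{Hom}(U_i,-)$. The analogous statement in $\mathcal D$ is clear from the grading. Therefore
$$\underline{\mathrm{Hom}}(\Phi\mathcal F,\Phi\mathcal G)=\bigoplus_d\mathrm{Hom}^G_{\mathbb I}(\mathcal F,\mathcal G(d,d)[-2d]).\tag{7}$$

### 3.3. The tilting objects

Let $\gamma:\mathbb P\to\mathbb I$ be the diagonal. Put
$$S_r=\Phi(\mathcal O\{r\})\quad(r\in\mathbb Z),\qquad S_{c,\epsilon}=\Phi(\gamma_*\mathcal N_c\{\epsilon\})\quad(c\ge1,\ \epsilon\in\{0,1\}).$$
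The twist $\{2\}$ does not change the second object.

We need two endofunctors of $\mathcal B$ which preserve tilting modules. Write $\Lambda^2V=k\oplus V'$, and let $\iota$ be tensoring with $V'$ followed by projection to $\mathcal B$. Let $\tau$ be the composite of the translations from the class of $(r,0)$ modulo $p$ to that of $(r+1,0)$, for $1\le r\le p-2$. It is an autoequivalence which exchanges the two indecomposable tilting modules on each side. On $\mathcal D_P$ we have $\tau I_1=I_{p-1}$.

**Lemma 4.** *On $\underline{\mathcal B}$, the functors $\iota\tau$ and $\tau^{-1}\iota$ are mutually inverse, and $\iota\tau\Phi(\mathcal F)\cong\Phi(\mathcal F\{1\})$. The anti-equivalence $D:Y\mapsto\iota(Y^*)$ satisfies $DS_r\cong S_{-r}$ and $DS_{c,\epsilon}\cong S_{c,\epsilon}$.*

*Proof.* The $P$-module $V'$ has a submodule $(V/l)(-1)$ with quotient $\mathcal N(1)$. For $N\in\mathcal D_P$, linkage gives $\iota I_1N=I_0(N\otimes V/l)$. So we have a natural triangle
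$$I_{-1}N\to V\otimes I_0N\to\iota I_1N.\tag{8}$$
The middle term is in $\mathcal P$, because $I_0N$ lies in the Steinberg blocks. Thus $\iota I_1N\cong I_{-1}N[1]$ in $\underline{\mathcal B}$, and dually $\iota I_{-1}N\cong I_1N[-1]$. It follows that $\iota\tau$ and $\tau^{-1}\iota$ are induced by $N\mapsto N(p)[-1]$ and its inverse. This proves the first assertion.

By Serre duality, $D$ is induced by $N\mapsto N'=N^*(-4)[2]$. We have $\varphi(\mathcal O)'=\varphi(\mathcal O)$, so $DS_r\cong S_{-r}$.

Let $K$ be the image under $\varphi$ of the structure sheaf of the line subbundle of $T^*\mathbb P$ given by $\gamma$. That sheaf has the Koszul resolution
$$\mathcal O(2)\langle-2\rangle\to\mathcal N(1)\langle-1\rangle\to\mathcal O.\tag{9}$$
So $K$ has layers $K_0=\varphi(\mathcal O)$, $K_1=\varphi(\mathcal N\{1\})$ and $K_2=\varphi(\mathcal O\{2\})$, with nonzero connecting maps. The same is true of $K'(2p)[-2]$. On $\mathbb P$ we have
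$$R\Gamma(\mathcal N(-1))=k[-1],\quad\mathrm{Hom}_P(\mathcal N(1),\mathcal T)=k,\quad R\Gamma(\mathcal O(-2))=R\Gamma(\mathcal T(-2))=0.$$
Hence $\mathrm{Hom}(K_1,K_0[1])$ and $\mathrm{Hom}(K_2,K_1[1])$ are one-dimensional, and $\mathrm{Hom}(K_2,K_0[1])=0$. An object with these layers and nonzero connecting maps is therefore unique, so $K'\cong K(-2p)[2]$. Now tensor with the self-dual module $\mathcal N_c^{(1)}$. ∎

**Proposition 1.** *The $S_r$ and $S_{c,\epsilon}$ are pairwise non-isomorphic. They are exactly the images in $\underline{\mathcal B}$ of the indecomposable tilting modules outside $\mathcal Q$.*

*Proof.* We first show that these objects form a silting family $\mathcal S$: they generate, and they have no morphisms to positive shifts of each other.

Let $M$ be a tilting $\mathrm{SL}(\mathcal N)$-module. We claim that
$$H^j(P,M(\ell))=0\quad\text{if }j>-\ell\text{, or if }j=-\ell\ge2.\tag{10}$$
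Use the reduced Hochschild complex of the unipotent radical $P_u$. Its terms have good filtrations for the Levi subgroup, and its $j$-th term has $\mathbb G_m$-weights $\ge j+\ell$. This gives the first case. The second follows because the differential $k[P_u]_2\to k[P_u]_1^{\otimes2}$ is bijective, $P_u$ being a Heisenberg group.

The diagonal has normal bundle $\mathcal N(1)$. So (7) and (10) give the required vanishing whenever one of the two objects is supported on the diagonal.

For two line bundles we need the equivariant cohomology of $\mathcal O(a,b)$ to vanish above degree $-a-b$. The complement of the diagonal is a single orbit. Its stabiliser is generated by the maximal torus and the unipotent radical of the Siegel parabolic subgroup, and the weight argument just used applies. The local cohomology along the diagonal sits in degree $2$ and has layers $(S^i\mathcal N)^*(a+b+i+2)$. Since $(S^i\mathcal N)^*$ has a right tilting resolution of length at most $i$, (10) applies to these too.

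The family generates, because the $\mathcal O(a,b)$ generate on the open orbit and the $\mathcal N_c(\ell)$ generate $D^b(P)$.

The morphism spaces (7) within $\mathcal S$ are non-negatively graded by the degree of Ext between sheaves. So distinct members are non-isomorphic. By (10) the endomorphism ring of $S_{c,\epsilon}$ is finite-dimensional, and hence local. That of $S_r$ is local by Lemma 4, since $S_0=L^0$.

Every object $X$ now has a filtration with layers $X^i[-i]$, where $X^i\in\mathrm{add}\,\mathcal S$ and the connecting maps are radical, see [AI, Sect. 2]. We use an observation of Mazorchuk and Ovsienko [MO]. Let $X^d$ be the highest layer of $X$, and $\tilde X^{e}$ the lowest layer of another object $\tilde X$. If $f:\tilde X^e\to X^d$ is not radical, then the induced map $\tilde X[e]\to X[d]$ is nonzero. Indeed, otherwise $f$ would be a sum of maps factoring through $X^{d-1}\to X^d$ and through $\tilde X^e\to\tilde X^{e+1}$.

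Let $T$ be tilting, and let $S$ be an indecomposable summand of its highest layer $T^d$. By Lemma 4, some power of $\iota\tau$ takes $DS$ to $S$. The same power takes $DT$ to a tilting module $\tilde T$ whose lowest layer $\tilde T^{-d}$ contains $S$. So $\underline{\mathrm{Hom}}(\tilde T,T[2d])\ne0$, which forces $d\le0$. Applying this to $DT$ as well gives $T\in\mathrm{add}\,\mathcal S$. Finally, one silting subcategory cannot properly contain another [AI, Thm 2.18]. ∎

## 4. Proof of the character formula

**Lemma 5.** *Let $U\to T\to U'$ be maps with cones in $\mathcal P$, where $T$ is tilting. Assume that $\mathrm{Hom}(U,Q[j])=0=\mathrm{Hom}(Q,U'[j])$ for all $Q\in\mathcal Q$ and $j\ge0$. Let $Z$ be the cone of $U\to U'$, and obtain $T^\circ$ from $T$ by deleting its summands in $\mathcal Q$. Then*
$$\mathrm{ch}\,T^\circ=\mathrm{ch}\,U+\sigma(Z),\qquad\sigma(Z)=\sum_L\mathrm{ch}\,Q_L\cdot\sigma\big(R\mathrm{Hom}_{G_1}(L,Z)\big)^{(1)}.$$
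*Here $L$ runs over the restricted simple modules and $Q_L\in\mathcal Q$ is the $G_1$-injective hull of $L$.*

*Proof.* The components of the two maps on the deleted summands vanish, so we may assume $T=T^\circ$. Let $C$ and $C'$ be the cones of $U\to T$ and $T\to U'$. The hypotheses show that $C$ has tilting degrees $\ge0$ and that $C'$ has tilting degrees $<0$.

By the octahedral axiom, $Z$ is the cone of $C'[-1]\to T\to C$. On minimal complexes this map has a single component. It is a map between objects of $\mathcal Q$ which factors through $T$, so it is radical. Hence the cone is minimal, and $\sigma(Z)=\mathrm{ch}\,C$.

The functor $\mathrm{Hom}_{G_1}(L,-)$ sends $Q_L\otimes T(\mu)^{(1)}$ to $T(\mu)$ and kills the other indecomposables of $\mathcal Q$. It therefore preserves radical maps, which gives the second formula. ∎

Define $\mathcal B'$ like $\mathcal B$, with $(1,1)$ in place of $(1,0)$. Each half-diagonal carries one weight of $\mathcal B'$. Let $\theta$ denote the translation $\mathcal B\to\mathcal B'$, and also the translation back. Both are summands of $V\otimes-$. Write $\equiv$ for congruence modulo the characters of the modules $T_{pv+(1,0)}$ and $T_{pv+(1,1)}$ with $v$ positive. We call these the *vertex modules*.

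**Lemma 6.** (i) *For integers $r\ge0$, the object $S_{-r-1}$ corresponds to a tilting module $T$ on $F_r$, and $\theta T$ is congruent to the indecomposable tilting module on $F_{r+1/2}$.*

(ii) *If $T,T'$ are the two indecomposable tilting modules of $\mathcal B$ on $E_c$, then $\theta(T\oplus T')$ is congruent to the sum of the four of $\mathcal B'$ on $E_c^-\cup E_c^+$. Moreover $s_{20}\,t(E_c^-)=s_{11}\,t(E_c)$.*

*Proof.* On characters in $\mathcal B$ we have $\iota=\theta^2-1$. Define $\iota$ on $\mathcal B'$ by this formula. It still takes tilting characters to tilting characters. Indeed, $\theta^2T$ has the character of the $\mathcal B'$-part of $\mathrm{Lie}(G)\otimes T$. This has $T$ as a summand, because the Casimir eigenvalue is a unit times $1^2+1^2-5\ne0$.

The characters of the vertex modules span the same space as the sums $\sum_u\chi_{pv+u}$, with $u$ running over $W(1,0)$ or over $W(1,1)$. Hence $\iota\chi_{pv+u}\equiv-\chi_{pv-u}$, which gives $\iota^2\equiv1$ and $\iota\theta\equiv\theta$. By positivity, $\iota$ permutes the other indecomposable tilting characters up to congruence.

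Suppose that $T$ is one of these and $\iota T\not\equiv T$. Write $\theta T\equiv\sum T_i$ with indecomposable non-vertex $T_i$. Each $\theta T_i$ is nonzero and $\iota$-invariant up to congruence, and $\sum\theta T_i\equiv T+\iota T$. So there is only one $T_i$.

Suppose that $x$ and $y$ are weights of the two categories next to the same lattice point, on a lower and an upper wall of a positive alcove. Then $T_y$ is a summand of $\theta T_x$, by highest weights. Apply this along the chains $F_r,F_{r+1/2},F_{r+1}$ and $E_c^-,E_c,E_c^+$. By the preceding paragraphs, $\theta$ takes the first module of each chain to the second, and $\iota$ takes it to the third, up to congruence. In particular $\theta$ takes the second to the sum of the first and third.

Starting from $S_0=T_{p,1}$, we see by induction that $S_r=(\iota\tau)^rS_0$ lies on $F_r$, next to its lower end point. So $\tau S_r\cong\iota S_{r+1}\cong DS_{r+1}\cong S_{-r-1}$ lies next to the upper one. This proves (i) and the first part of (ii).

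The two modules $T_1,T_2$ on $E_c^-$ translate to the tilting module of one and the same alcove. Its Weyl multiplicities are therefore constant on unit squares. So there is a combination $f$ of terms $\langle z\rangle$, with $z$ the centre of a square, such that
$$t(E_c^-)=s_{11}f,\qquad t(\theta T_1)=t(\theta T_2)=s_{20}f.$$
By linkage, the vertex modules in $\theta T_1$ and in $\theta T_2$ have opposite parities of $v_1+v_2$. So there are none, and $t(E_c)=s_{20}f$. ∎

Put $L'=L_{2p-1,p-1}$. Its $G_1$-injective hull is $Q'=T_{2p+1,p+1}$, and the vertex modules in $\mathcal B'$ are the $Q'\otimes T(\mu)^{(1)}$. Consider the complex $\mathcal O(-1)\to V\otimes\mathcal O\to\mathcal O(-1)\langle1\rangle$ on $T^*\mathbb P$, in degrees $-1,0,1$, given by $l\subset V$ and by the covector $\psi$. Let $\mathcal K$ be its twist by $\{-1\}$. On $\mathbb I$ it becomes $\mathcal M\{-1\}$.

**Lemma 7.** *We have $\theta L'\cong\Phi\mathcal K$. This module has layers $L^{-2}$, $L^{-1}\otimes V^{(1)}$, $L^{-2}$.*

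*Proof.* We have $\mathrm{ch}\,L'=\chi_{2p-1,p-1}-\chi_{p+1,1}$. So $\mathrm{ch}\,\theta L'=\chi_{2p,p-1}+\chi_{2p-1,p}-\chi_{p,1}$, which gives the three composition factors. Since $L'$ does not occur in $\theta L^{-1}=\nabla_{p+1,p-1}$, adjunction shows that the middle factor is neither a submodule nor a quotient. Thus $\theta L'$ is uniserial.

The module $\Phi\mathcal K$ has the same layers and nonzero connecting maps. By (6), $\mathrm{Ext}^1_G$ between consecutive layers is one-dimensional, and $L^{-2}$ has no self-extensions. So such a module is unique. ∎

*Proof of Theorem 1.* Let $\mathcal F$ be $\mathcal O\{-r-1\}$ or $\gamma_*M\{\epsilon\}$ with $M=\mathcal N_c$. Let $T$ be the corresponding tilting module from Proposition 1. By Lemma 3, for large $i$ the natural map $U_i\to U_{-i}$ factors through $T$, and the hypotheses of Lemma 5 hold. Let $Z$ be its cone. By (6),
$$t(T)=t(U_i)+\sum_{j=-2}^1t(Q^j)\,\sigma_j,\qquad\sigma_j=\sum_{-i\le d<i}\sigma\big(R\Gamma(\mathbb I,\mathcal F(d-j,d))[j-2d]\big).\tag{11}$$

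In the first case the complexes in $\sigma_j$ are the $X_{a,b}$ with $b-a=r+1+j$. In the second case they are the $Y_{n,c}[2-n]$ with $n\equiv\epsilon+j\pmod2$. Index any such family as $R_n$. Serre duality, combined on $\mathbb I$ with the exchange of the two factors, gives $R_{-n}\cong R_n^*[1]$. The same holds for the $X'_{a,b}$ with $a-b$ fixed. Hence
$$\sigma(R_n)=\mathrm{ch}\,R_n+\omega(R_n)\quad(n>0),\qquad\sigma(R_{-n})=\omega(R_n)\quad(n\ge0).$$

Call $t(U_i)$ and the terms involving $\mathrm{ch}\,R_n$ *elementary*. For fixed $i$ they are independent of $p$, and in the second case they are linear in $\mathrm{ch}\,M$. Let $e_j$ be the non-elementary part of $\sigma_j$. It equals $\xi_{r+1+j}$ in the first case. In the second case it is the part of $\eta_c$ with $n\equiv\epsilon+j\pmod 2$. By (5), the non-elementary part of (11) is the correction term claimed for $F_r$ or for $E_c$, respectively.

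*The sides $F_r$.* Compare with a second, very large prime, taking $i$ large enough for both. There the correction vanishes by Lemma 1, and $t(F_r)=t^0(F_r)$. So the elementary part is $t^0(F_r)$.

*The sides $E_c$.* We must first show that $S_{c,\epsilon}$ lies on $E_c$. For $M=S^{b-1}\mathcal N$ the elementary part telescopes to
$$t(U_0)+s_{20}\langle2,b\rangle-(s_{42}+s_{20})\langle1,b\rangle\quad(\epsilon=0),\qquad t(U_{-1})-s_{20}\langle1,b\rangle\quad(\epsilon=1).$$
Now use (9) and $t(\Phi(\mathcal O\otimes S^{b-1}\mathcal N(j)))=-\langle j+\frac12,b\rangle$. Both expressions become
$$s_{20}\big(\langle b+\tfrac12,\tfrac12\rangle+\langle b-\tfrac12,\tfrac12\rangle\big).$$
By Lemma 1(i) and strong linkage, $\eta_c$ only involves $\chi_y$ with $y_1\le c$. So every edge occurring in $t(T)$ has first coordinate at most $c+1$.

The $S_r$ exhaust the tilting modules on the sides $F_r$. Hence the $S_{c,\epsilon}$ correspond bijectively to those on the sides $E_b$, and $S_{c,\epsilon}$ lies on some $E_b$ with $b\le c$. By induction, $b=c$. Comparison with a large prime and linearity in $\mathrm{ch}\,M$ now give the formula for $t(E_c)$.

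*The pairs $E_c^-$.* The formula follows from Lemma 6(ii) and the identity
$$s_{11}(s_{42}+2s_{20})=s_{20}(s_{33}+s_{31}+s_{11}).$$

*The other half-diagonals.* By Lemma 6, $\theta T=(\theta T)^\circ\oplus(Q'\otimes N^{(1)})$ for some tilting module $N$. Lemma 5 also applies to $\theta U_i\to\theta T\to\theta U_{-i}$. So the last summand has character $\theta\sigma(Z)-\sigma(\theta Z)$. Applying $\mathrm{Hom}_{G_1}(L',-)$, adjunction and Lemma 7, we get
$$\mathrm{ch}\,N=2\sigma_{-2}+\mathrm{ch}\,V\cdot\sigma_{-1}-\sigma\big(R\mathrm{Hom}_{G_1}(\Phi\mathcal K,Z)\big).$$

By (6), the last complex is the sum of the $R\mathrm{Hom}_{\mathbb I}(\mathcal M\{-1\},\mathcal F(d,d))[-2d]$, apart from terms with $d$ next to $\pm i$. Each of those terms has all its tilting degrees on one side of the cut, so its contribution is elementary. Let $e$ be the non-elementary part of the last $\sigma$. In the first case, exchanging the factors of $\mathbb I$ turns $\mathcal M^*$ into $\mathcal M$, so $e=\zeta_r$. In the second case $\gamma^*\mathcal M=\mathcal N$, so the sum of $e$ over both values of $\epsilon$ is $\eta'_c$.

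By (5), the elements $t(\theta Q^j)/\delta$ for $j=-2,-1,0,1$ are
$$2s_{11},\qquad\mathrm{ch}\,V\cdot s_{11}+s_{31},\qquad s_{53}+2s_{33}+2s_{11},\qquad s_{31}.$$
Since $t(Q')=\delta s_{11}$, the non-elementary part of $t((\theta T)^\circ)$ is
$$\delta\big[s_{31}(e_{-1}+e_1)+(s_{53}+2s_{33}+2s_{11})e_0+s_{11}e\big].$$
The elementary part is again found by comparison with a large prime. The first case gives $t(F_{r+1/2})$. In the second case, summing over $\epsilon$ and subtracting $t(E_c^-)$ gives $t(E_c^+)$. ∎

The next section needs the following consequence, which agrees with the prediction of Andersen [And].

**Corollary 1.** *We have $t(F)=t^0(F)$ for every positive edge $F$ with $\|F\|<p+1$.*

*Proof.* In the two strips use Theorem 1 and Lemma 1(ii). Elsewhere $t(F)$ is the product of $\delta$, an element of (3) and $\mathrm{ch}\,T(\mu)$, where $\|\mu+\rho\|\le p$. The last factor is a Weyl character, so $t(F)$ does not change when $p$ is increased. ∎

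## 5. Evaluation by Kazhdan-Lusztig polynomials

We use the conventions of [Soe]. The affine Hecke algebra has generators $h_s$ with $(h_s+v)(h_s-v^{-1})=0$. The antispherical module has a standard basis $N_A$ and a Kazhdan-Lusztig basis $\underline N_A$, indexed by the positive alcoves. Let $A_0$ be the fundamental alcove. For an arbitrary alcove $A$, define $W_A$ and Laurent polynomials $p_{AB}$ by
$$W_{A_0}=N_{A_0},\qquad W_{As}=W_Ah_s^{-1}\ \text{ if }As\text{ is above }A,\qquad W_A=\sum_Bp_{AB}(-v)\,\underline N_B.$$
This is consistent by the braid relations.

Let $x=(n,c)$, where $c=mp+e$ and $0\le e<p$. Let $x_B$ be the weight linked to $x$ in the closure of the alcove $B$. Let $A'$ be the mirror image of $A$ in the line $z_2=m$. Put
$$\Psi(A)=\sum_B\big(p_{AB}(q)-q^{-1}p_{A'B}(q)\big)\,\mathrm{ch}\,T_{x_B}.$$
The sum is over the positive $B$ such that $x_B$ lies in $B$ or on a positive lower wall of $B$.

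For small $\varepsilon>0$, let $A^\uparrow$ and $A^\pm$ be the alcoves containing $(n,c+\varepsilon)$ and $(n\pm\varepsilon,c)$. With congruences modulo $p$, define
$$\Pi_{n,c}=\begin{cases}
\Psi(A^\uparrow)&\text{if }n\not\equiv0,\pm e,\\
\Psi(A^-)-q\,\Psi(A^+)&\text{if }n\equiv e\not\equiv0,\\
\Psi(A^+)-q^{-1}\Psi(A^-)&\text{if }n\equiv-e\not\equiv0,\\
q\,\Pi_{n+e,mp}+q^{-1}\Pi_{n-e,mp}&\text{if }n\equiv0\not\equiv e,\\
0&\text{if }n\equiv e\equiv0.
\end{cases}$$

**Theorem 2.** *For $p\le c\le p^2-2p$ we have*
$$\eta_c={\sum_{n<\min(c,\,3p-2)}}'\ \ \sum_{i\le1-n}(-1)^{1-n-i}\,[q^i]\,\Pi_{n,c},$$
*where $[q^i]$ takes the coefficient of $q^i$. All tilting characters on the right are given by Corollary 1. Consequently, ordinary Kazhdan-Lusztig polynomials determine $\mathrm{ch}\,T_x$ for all positive $x$ with $x_2<p$ and $x_1\le p(p-1)^2$.*

Let $\ell(x)$ be the length of the alcove of a regular weight $x$. Say that a complex in the block of $x$ *has the parity of $x$* if $T_y$ occurs in degree $i$ of its minimal complex only when $i+\ell(x)+\ell(y)$ is even.

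**Lemma 8.** *Let $x$ lie in an alcove $A$, with $\|x\|<p^2+p$. Then $T_{x_B}$ occurs in $C^i(H_x)$ with multiplicity $[q^i]p_{AB}$. In particular, $H_x$ has the parity of $x$.*

*Proof.* By [BR] and [RW], the Hecke category acts on a regular block, with its generators $B_s$ acting as the wall-crossing functors $\Theta_s$. Its antispherical quotient $\mathcal A$ is a graded version of the category of tilting modules. The shift $(1)$ has class $v$, and the indecomposables $\mathbb T_B$ give the $p$-canonical basis. The $p$-polynomials dominate the ordinary ones coefficientwise. So Corollary 1 gives $[\mathbb T_B]=\underline N_B$ for $B$ in the region $\|z\|<p+1$.

Consider the mutually inverse Rouquier complexes $J_s=[B_s\to1(1)]$ and $J_s^{-1}=[1(-1)\to B_s]$, with $B_s$ in degree $0$. We claim that $H_xJ_s^{-1}\cong H_{xs}$ when $xs$ is above $x$.

The map $1\to\Theta_s$ differs from an adjunction map by an endomorphism of translation onto the wall. On each induced module not killed by that translation, this endomorphism is a scalar. The scalar is nonzero, because $1\to B_s$ becomes split injective after multiplication by $B_s$. So $1\to\Theta_s$ is an adjunction map.

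Now $H_x=R\,\mathrm{ind}_{G_1B}^GZ_x$ with $Z_x=\mathrm{ind}_B^{G_1B}(x-\rho)$, and this induction commutes with translation. There is an exact sequence $0\to Z_x\to\Theta_sZ_x\to Z_{xs}\to0$. Its first map is the adjunction map up to a scalar, since the modules $Z_y$ have only scalar endomorphisms. This proves the claim.

Following a gallery from $A_0$ gives a lift $\mathbb W_A\in K^b(\mathcal A)$ of $H_x$ with class $W_A$. It is unique, since $\mathrm{End}(H_x)=k$. For positive $A$ it is the standard lift $\tilde\nabla_A$ of the induced module. Likewise $\mathbb W_{-A}=\tilde\Delta_A(4)[-4]$, where $\tilde\Delta_A$ is the standard lift of the Weyl module.

Let $K^{\le0}$ be generated under extensions by the $\tilde\Delta_A(j)[i]$ with $i+j\ge0$. Let $K^{\ge0}$ be generated by the $\tilde\nabla_A(j)[i]$ with $i+j\le0$. Then $\mathrm{Hom}(K^{\le0},K^{\ge0}[-1])=0$.

The functor $J_s^{-1}$ preserves $K^{\le0}$. To see this, consider $\tilde\Delta_AJ_s^{-1}$.

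- If $As$ is not positive, it is $\tilde\Delta_A(-1)[1]$.
- If $As$ is positive and below $A$, it is $\tilde\Delta_{As}$.
- Otherwise it is an extension of $\tilde\Delta_{As}$, $\tilde\Delta_A(1)$ and $\tilde\Delta_A(-1)[1]$.

Dually, $J_s$ preserves $K^{\ge0}$. Any alcove can be reached by going up from the negative chamber, and by going down from the positive one. So $\mathbb W_A\in K^{\le0}\cap K^{\ge0}$.

All $\mathbb T_B$ in the minimal complex of $\mathbb W_A$ lie in the region above. Their characters show that they belong to $K^{\le0}\cap K^{\ge0}$, and that radical maps between them have positive degree. Give a term $\mathbb T_B(j)$ in degree $i$ the value $i-j$. The terms of largest value form a quotient complex, and those of smallest value a subcomplex. The two resulting maps are not null-homotopic, so the Hom vanishing forces $i=j$ throughout. The multiplicities can now be read from $W_A$. ∎

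**Lemma 9.** *Let $P'$ be a maximal parabolic subgroup containing the Borel subgroup, and let $\alpha$ be the simple root of its Levi subgroup. Let $x$ be regular, with $(x,\alpha^\vee)>p$ and $\|x\|<p^2+p$. Let $\mathsf T$ be the indecomposable tilting module of highest weight $x-\rho$ for the Levi subgroup. Then $R\,\mathrm{ind}_{P'}^G\mathsf T$ has the parity of $x$.*

*Proof.* Let $x',x'',\dots$ be obtained by reflecting successively in the nearest lower $\alpha$-wall. In this proof $L,\nabla,\Delta$ denote modules for the Levi subgroup. We have exact sequences
$$0\to\nabla_{x'}\to\mathsf T\to\nabla_x\to0,\qquad0\to\Delta_x\to\mathsf T\to\Delta_{x'}\to0.$$
Induction takes $\nabla_y$ to $H_y$ and $\Delta_y$ to $H_{s_\alpha y}[1]$. Both have the parity of $y$, by Lemma 8. So does the complex induced from $L_y$, for $y=x',x'',\dots$. This follows by induction from the sequences $0\to L_y\to\nabla_y\to L_{y'}\to0$.

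Apply the functors $\phi^i_T\circ R\,\mathrm{ind}$ for which $(i,T)$ has the parity opposite to that of $x$. The map $\nabla_{x'}\to\mathsf T$ becomes surjective, and $\mathsf T\to\Delta_{x'}$ becomes injective. The composite $\nabla_{x'}\to\Delta_{x'}$ is not an isomorphism, so it is zero or factors through $L_{x''}$. Since $x''$ has the parity of $x$, it becomes zero. So these functors kill $\mathsf T$. ∎

*Proof of Theorem 2.* Put $\Pi(Y)=\sum_iq^i\,\mathrm{ch}\,C^i(Y)$. If $n$ contributes to $\eta_c$, then $n<c$ by Lemma 1, and $n-1<(3c+n)/p$ by (2). So $n<3p-2$, and all alcoves used below lie in the region $\|z\|<p+1$. We show that $\Pi(Y_x)=\Pi_{n,c}$ if $p\nmid n$, and that the two agree in degrees $\le1-n$ if $p\mid n$.

Translation takes $Y_x$ to $Y_y$ if $y$ lies in the facet of $x$, or if $e=0$ and $y$ lies in the alcove above the side containing $x$. Indeed, tensoring with a tilting $G$-module gives a $P$-module filtered by tilting modules for the Levi subgroup. Exactly one of their indecomposable summands contributes to the block of $y$. Also, translation $\Theta$ out of a wall preserves minimal complexes, by 1.3.

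*The case $n\not\equiv0,\pm e$.* By these remarks we may assume that $x$ is regular. In the triangle $H_{x'}\to Y_x\to H_x$, the first map vanishes under all $\phi^i_T$, by Lemmas 8 and 9. So $\Pi(Y_x)=\Pi(H_x)-q^{-1}\Pi(H_{x'})=\Psi(A^\uparrow)$.

*The case $n\equiv e\not\equiv0$, with $|n|\le c$.* Moving along the edge, we may assume that $e$ is $1$ or $p-2$. Put $x^+=(n+1,c)$ and $x^-=(n,c+1)$. Tensoring with $V$ gives a triangle
$$Y_{x^-}\to\Theta Y_x\to Y_{x^+}.\tag{12}$$
Call the parity of $x^-$ even. By (1), $H_x=H_{c,n}[-1]$. So $\Theta H_x$ is even, by Lemma 9 for the Siegel parabolic subgroup.

Put $x'=(n,mp-e)$. The odd multiplicity spaces of $\Theta H_{x'}$ then map onto those of $\Theta Y_x$. The latter embed in those of $Y_{x^+}$, by (12). By naturality the composite factors through $H_{x'+\varepsilon_1}$, which is even. So $\Theta Y_x$ is even.

Since $Y_{x^+}$ is odd, the connecting map $Y_{x^+}[-1]\to Y_{x^-}$ is injective on all multiplicity spaces. This gives the second line of the formula. The third line follows from Serre duality, $Y_{-n,c}\cong Y_{n,c}^*[-3]$.

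*The case $p\mid n$.* We have $Y_{n,mp}=\mathrm{St}\otimes H_{n/p,m}^{(1)}$, where $\mathrm{St}$ is the Steinberg module. By (1) and (2) this is zero for $n=0$, and it has tilting degrees $\ge0$ otherwise. This settles $e=0$.

If $e\ne0$ we may assume $e=1$. Put $N=\mathcal N_{mp}(n-2)$. The sequence $0\to\mathcal N\to V/l\to\mathcal O(1)\to0$ gives a triangle
$$Y_{n+1,mp}[-1]\xrightarrow{\ f\ }Y_x\to\iota I_1N.$$
Translate $f$ out of the wall using $V'$, and compose with the map induced by $V'\to\mathcal N(1)$. The result is the connecting map of the same sequence tensored with $N\otimes\mathcal N(1)$, projected to the regular block. This is the connecting map of (12) for the weight $(n+1,mp+1)$. So $f$ is injective on all multiplicity spaces, and
$$\Pi(Y_x)=q\,\Pi(Y_{n+1,mp})+\Pi(\iota I_1N).$$
By (8), the last term equals $q^{-1}\Pi(Y_{n-1,mp})$ in degrees $\le1-n$. ∎

**Remarks.** 1. For $c=p+1$ only $n=0$ contributes, and $\Pi_{0,p+1}=(q+q^2)\chi_{p,1}$. So $\eta'_p=\eta_{p+1}=\chi_{p,1}$, and
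$$t(E_p^+)=t^0(E_p^+)+s_{11}\langle p,1\rangle.$$
Thus $\mathrm{ch}\,T_{p^2+p+1,\,1}$ exceeds its Kazhdan-Lusztig value by $\mathrm{ch}\,T_{p^2+1,\,p+1}$, and the bound in Corollary 1 is sharp. Restriction to the Levi subgroup $\mathrm{GL}_2$ independently confirms the extra factor $\nabla_{p^2+1,\,p+1}$.

2. For a partition $\lambda$ with at most two columns and at most $m$ rows, put $\lambda^\dagger=(m-\lambda'_2,\,m-\lambda'_1)$. The duality of Adamovich and Rybnikov [AdR] gives
$$[\nabla(\lambda):L(\mu)]_{\mathrm{Sp}_{2m}}=(T(\mu^\dagger):\nabla(\lambda^\dagger))_{\mathrm{Sp}_4}.$$
So Theorem 1 is also a formula for all two-column decomposition numbers of $\mathrm{Sp}_{2m}$, in every rank and with no condition on hook lengths.
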